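\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Terwilliger--Weng inequality for regular\\ near polygons, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular near polygon with diameter $d\geq 3$,
valency $k$, $a_1>0$ and $c_2>1$. Terwilliger and Weng proved that its
second largest eigenvalue $\theta_1$ is at most $(k-a_1-c_2)/(c_2-1)$.
They also proved that equality holds exactly when $\Gamma$ is
$Q$-polynomial with respect to $\theta_1$, and exactly when $\Gamma$ is a
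dual polar graph or a Hamming graph. We give a simpler proof. We write
$\theta_1$ as a weighted mean of $d$ explicit numbers, and a count of common
neighbors shows that none of them exceeds the bound. In the case of equality
the intersection numbers can be read off at once.
\end{abstract}

\section{Introduction}\label{s1}

Let $\Gamma$ be a distance-regular near polygon with diameter $d\geq 3$ and
with $a_1>0$, $c_2>1$; the terminology is explained in Section~\ref{s2}.
If $\Gamma$ has classical parameters $(d,q,0,\beta)$, then by a
classification in the book of Brouwer, Cohen and Neumaier it is a dual polar
graph or a Hamming graph \cite[Theorem~9.4.4]{bcn}. Terwilliger and Weng
\cite{tw} recognized these graphs from a single eigenvalue. The purpose of
this note is to give a simpler proof of their theorem, which reads as follows.

\begin{thm}\label{main}
Suppose $\Gamma$ is a distance-regular near polygon with diameter $d\geq 3$,
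valency $k$, $a_1>0$ and $c_2>1$. Then its second largest eigenvalue
satisfies
\begin{equation}\label{bound}
\theta_1\leq \frac{k-a_1-c_2}{c_2-1},
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item[(i)] equality holds in (\ref{bound});
\item[(ii)] $\Gamma$ is $Q$-polynomial with respect to $\theta_1$;
\item[(iii)] $\Gamma$ is a dual polar graph or a Hamming graph.
\end{enumerate}
\end{thm}

The proof in \cite{tw} obtains (\ref{bound}) from the Cauchy--Schwarz
inequality in an eigenspace, the factorization of a quartic in $\theta_1$,
and the Hoffman bound. For the case of equality it invokes three theorems of
Terwilliger \cite[Theorems~3.3, 4.1, 4.2]{t95}: the balanced set theorem, and
two results that lead from a cosine sequence to classical parameters. Suzuki
\cite{suz} later studied the balanced condition in the wider setting of
strongly closed subgraphs of diameter two.

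Here we assume none of these results. We deduce (\ref{bound}) from the
combinatorial inequalities
\begin{equation}\label{two}
c_i\geq 1+(c_2-1)c_{i-1},\qquad a_i\geq a_1c_i\qquad(1\leq i\leq d)
\end{equation}
by looking at the row sums of a tridiagonal matrix. Equality in
(\ref{bound}) amounts to equality throughout (\ref{two}), and this says that
$\Gamma$ has classical parameters with $\alpha=0$. The same row sums,
together with one matrix identity, give (ii)$\Rightarrow$(i). Beyond
textbook background we quote only the two facts about the graphs in (iii)
that are also quoted in \cite{tw}, namely the classification above and their
$Q$-polynomial property.

The ingredients have earlier sources. For near $2d$-gons, Lemmas~\ref{unique}
and~\ref{count} belong to the theory of quads due to Shult and Yanushka
\cite{sy} and Brouwer and Wilbrink \cite{bw}; see \cite{hk} for further
inequalities on regular near polygons. Our proof of these lemmas does not
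construct quads, and it covers near $(2d+1)$-gons as well. The tridiagonal
matrix is a rescaling of the one in \cite[p.~130]{bcn}, which is used to
bound eigenvalues in \cite{kpy}. Lemma~\ref{mean}(i) is well known, and our
argument for it also appears in \cite[Section~2]{hhl}. The identity in
Lemma~\ref{geom} is the case of Terwilliger's balanced set theorem that we
need. We prove it by his commutator method \cite{t95} and evaluate it as in
\cite[Lemma~4.1]{tw}. What we contribute is the reduction of the theorem to
(\ref{two}) by means of row sums.

\section{Preliminaries}\label{s2}

We fix notation and collect the facts to be quoted. General references are
\cite{bi} and \cite{bcn}.

Let $\Gamma$ be a finite connected simple graph with vertex set $X$, distance
function $\partial$ and diameter $d\geq3$. Write $\Gamma_i(x)$ for the set of
vertices at distance $i$ from $x$. For $\partial(x,y)=i$ put
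\[
C(x,y)=\Gamma_1(x)\cap\Gamma_{i-1}(y),\qquad
A(x,y)=\Gamma_1(x)\cap\Gamma_{i}(y).
\]
We assume that $\Gamma$ is {\it distance-regular}: the numbers
$c_i=|C(x,y)|$, $a_i=|A(x,y)|$ and $b_i=|\Gamma_1(x)\cap\Gamma_{i+1}(y)|$
depend only on $i$. Thus $c_0=b_d=0$, $c_1=1$, and $c_i+a_i+b_i=k$, where
$k=b_0$ is the valency.

Let $A_i$ be the $(0,1)$-matrix of the distance-$i$ relation, and let
$A=A_1$. The matrices $A_0,\ldots,A_d$ span the real {\it Bose--Mesner
algebra} $\mathbf M$. The matrix $A$ has $d+1$ distinct eigenvalues
$k=\theta_0>\theta_1>\cdots>\theta_d$, and the orthogonal projections
$E_0,\ldots,E_d$ onto its eigenspaces are another basis of $\mathbf M$.
The projection belonging to an eigenvalue $\theta$ is a nonzero multiple of
$\sum_i\sigma_iA_i$, where $\sigma_0=1$ and
\begin{equation}\label{rec}
c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta\sigma_i
\qquad(0\leq i\leq d).
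\end{equation}
Here and below, terms with coefficient $c_0$ or $b_d$ are omitted. The
$\sigma_i$ form the {\it cosine sequence} of $\theta$. We shall work with
their differences
\[
\delta_i=\sigma_{i-1}-\sigma_i\qquad(1\leq i\leq d).
\]

Let $\circ$ denote the entrywise product. The graph $\Gamma$ is {\it
$Q$-polynomial with respect to $\theta_1$} if the projections have an
ordering $F_0=E_0$, $F_1=E_1$, $F_2,\ldots,F_d$ with the following property.
The coefficient of $F_h$ in $F_i\circ F_j$ is zero when one of $h,i,j$ exceeds
the sum of the other two, and is nonzero when one of them equals that sum.
We use only the consequence
\begin{equation}\label{krein}
(F_i\circ F_j)E_1=0\qquad\text{if }|i-j|>1.
\end{equation}

A {\it line} is a maximal clique. We call $\Gamma$ a {\it near polygon} if
every line has $a_1+2$ vertices and the following holds.
\begin{enumerate}
\item[(N1)] Given a vertex $u$ and a line $\ell$, either
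$\ell\subseteq\Gamma_d(u)$, or exactly one vertex of $\ell$ is nearest to $u$
and all the others are one step farther away.
\end{enumerate}
In a near polygon two adjacent vertices $x,y$ lie on a unique line, written
$xy$, which consists of $x$, $y$ and their common neighbors. Since $d\geq3$,
(N1) has two immediate consequences.
\begin{enumerate}
\item[(N2)] If $u\notin\ell$ has a neighbor on $\ell$, then the other
vertices of $\ell$ are at distance $2$ from $u$.
\item[(N3)] If two vertices of $\ell$ are at distance $2$ from $u$, then $u$
has a neighbor on $\ell$.
\end{enumerate}
Let $y\in\Gamma_i(u)$. By (N1) the lines $yz$ with $z\in C(y,u)$ are
distinct, each contains $a_1$ vertices of $A(y,u)$, and they cover $A(y,u)$
if $i<d$. Hence in a near polygon
\begin{equation}\label{ai}
a_i=a_1c_i\quad(0\leq i\leq d-1),\qquad a_d\geq a_1c_d.
\end{equation}

\begin{defn}
Put $[i]=1+q+\cdots+q^{i-1}$, with $[0]=0$. The graph $\Gamma$ has {\it
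classical parameters} $(d,q,\alpha,\beta)$ if
\[
c_i=[i]\bigl(1+\alpha[i-1]\bigr),\qquad
b_{i-1}=\bigl([d]-[i-1]\bigr)\bigl(\beta-\alpha[i-1]\bigr)
\qquad(1\leq i\leq d).
\]
\end{defn}

\begin{exam}
The {\it Hamming graph} $H(d,n)$ is the graph on the words of length $d$ over
$n$ symbols, two words being adjacent when they differ in one place. A {\it
dual polar graph} is the graph on the maximal totally isotropic (or totally
singular) subspaces of a nondegenerate symplectic, Hermitian or quadratic
space of Witt index $d$ over a finite field, two being adjacent when they
meet in dimension $d-1$.
\end{exam}

The next two theorems are needed only for statement (iii) of
Theorem~\ref{main}.

\begin{thm}[{\cite[Theorem~9.4.4]{bcn}}]\label{class}
A distance-regular near polygon with $d\geq3$, $a_1>0$, $c_2>1$ and classical
parameters $(d,q,0,\beta)$ is a dual polar graph or a Hamming graph.
\end{thm}

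\begin{thm}[{\cite[Corollary~8.5.3]{bcn}}]\label{examples}
Dual polar graphs and Hamming graphs are $Q$-polynomial with respect to
$\theta_1$.
\end{thm}

\section{The inequality}\label{s3}

From now on $\Gamma$ satisfies the hypotheses of Theorem~\ref{main}, and
\[
s=a_1+1,\qquad q=c_2-1.
\]
We begin with the count.

\begin{lem}\label{unique}
Let $y\in\Gamma_i(u)$ with $2\leq i\leq d$. Two distinct vertices
$z,z'\in C(y,u)$ have at most one common neighbor in $\Gamma_{i-2}(u)$.
\end{lem}

\begin{proof}
Suppose $w,w'$ are two such neighbors. By (N1), all vertices of the line
$z'y$ except $z'$ lie in $\Gamma_i(u)$, and all vertices of $zw$ except $w$
lie in $\Gamma_{i-1}(u)$. In particular $z,w,w'\notin z'y$ and
$w'\notin zw$.

Since $a_1>0$, the line $z'y$ has a third vertex $p$. Each of $z,w,w'$ is
adjacent to $y$ or $z'$, so by (N2) each is at distance $2$ from $p$. By
(N3), $p$ has a neighbor $v$ on $zw$, and $v\neq z,w$. As $w'$ is adjacent to
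$z$, (N2) gives $\partial(w',v)=2$. By (N3) again, $w'$ has a neighbor $v'$
on $pv$, and $v'\neq v$. Now the line $pv$ contains $p\in\Gamma_i(u)$ and two
vertices $v,v'$ within distance $i-1$ of $u$. This contradicts (N1).
\end{proof}

\begin{lem}\label{count}
We have $c_i\geq 1+qc_{i-1}$ for $1\leq i\leq d$.
\end{lem}

\begin{proof}
This is clear for $i=1$. For $i\geq2$ choose $y\in\Gamma_i(u)$ and
$z\in C(y,u)$. Each of the $c_{i-1}$ vertices $w\in C(z,u)$ is at distance
$2$ from $y$, so $w$ and $y$ have $q$ common neighbors other than $z$. These
lie in $C(y,u)$, and by Lemma~\ref{unique} no vertex arises from two
different $w$.
\end{proof}

Next we turn to $\theta_1$. For a real number $\rho>0$ define
\begin{equation}\label{r}
r_i(\rho)=\frac{k-(\rho+s)(c_i-\rho c_{i-1})-(a_i-a_1c_i)}{\rho}
\qquad(1\leq i\leq d).
\end{equation}

\begin{lem}\label{mean}
Let $\rho>0$, and let $\delta_1,\ldots,\delta_d$ be the differences of the
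cosine sequence of $\theta_1$.
\begin{enumerate}
\item[(i)] Every $\delta_i$ is positive.
\item[(ii)] $\theta_1$ is a weighted mean of $r_1(\rho),\ldots,r_d(\rho)$
with all weights positive.
\item[(iii)] If $\delta_i=\rho\delta_{i+1}$ for $1\leq i\leq d-1$, then every
$r_i(\rho)$ equals $\theta_1$.
\end{enumerate}
\end{lem}

\begin{proof}
For any eigenvalue $\theta\neq k$, (\ref{rec}) reads
$(\theta-k)\sigma_i=c_i\delta_i-b_i\delta_{i+1}$. In particular
$\delta_1=1-\theta/k>0$. Subtracting consecutive equations gives
\[
\theta\delta_i=c_{i-1}\delta_{i-1}+(k-b_{i-1}-c_i)\delta_i+b_i\delta_{i+1}
\qquad(1\leq i\leq d).
\]
So $(\rho^i\delta_i)_{i=1}^d$ is a $\theta$-eigenvector of the $d\times d$
tridiagonal matrix $T$ with
\[
T_{i,i-1}=\rho c_{i-1},\qquad T_{ii}=k-b_{i-1}-c_i,\qquad
T_{i,i+1}=b_i/\rho.
\]
Hence the eigenvalues of $T$ are exactly $\theta_1,\ldots,\theta_d$. By
(\ref{ai}) we have $k-b_{i-1}=sc_{i-1}$, and also
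$b_i=k-sc_i-(a_i-a_1c_i)$. Therefore the $i$th row sum of $T$ is $r_i(\rho)$.

The matrix $T+kI$ is nonnegative and irreducible. By the Perron--Frobenius
theorem, the left and right $\theta_1$-eigenspaces of $T$ are each spanned by
a positive vector. Since $\delta_1>0$, this gives (i). Let $\pi$ be the left
eigenvector whose entries sum to $1$, and let $\mathbf 1$ be the all-ones
vector. Then $\theta_1=\pi T\mathbf 1=\sum_i\pi_ir_i(\rho)$, which is (ii).
In case (iii) the eigenvector $(\rho^i\delta_i)$ is constant, so
$T\mathbf 1=\theta_1\mathbf 1$.
\end{proof}

\begin{lem}\label{ineq}
The inequality (\ref{bound}) holds. It is an equality if and only if
\begin{equation}\label{tight}
c_i=1+qc_{i-1}\quad\text{and}\quad a_i=a_1c_i\qquad(1\leq i\leq d).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{r}), (\ref{ai}) and Lemma~\ref{count},
\[
r_i(q)\leq\frac{k-q-s}{q}=\frac{k-a_1-c_2}{c_2-1},
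\]
with equality exactly when both equations in (\ref{tight}) hold for this
$i$. Apply Lemma~\ref{mean}(ii) with $\rho=q$.
\end{proof}

\section{The case of equality}\label{s4}

It remains to bring in the $Q$-polynomial property. In this section
$\sigma_i$ and $\delta_i$ belong to $\theta_1$.

\begin{lem}\label{geom}
If $\Gamma$ is $Q$-polynomial with respect to $\theta_1$, then there is
$\rho>0$ such that $\delta_i=\rho\delta_{i+1}$ for $1\leq i\leq d-1$.
\end{lem}

\begin{proof}
Fix $u\in X$. Let $e$ be the vector with entries $e_z=\sigma_{\partial(u,z)}$,
so that $E_1e=e$, and let $D$ be the diagonal matrix with diagonal $e$. The
sum of the squares of the entries of $F_iDF_j$ is
$\operatorname{tr}(F_iDF_jD)=e^t(F_i\circ F_j)e$. So by (\ref{krein}),
$F_iDF_j=0$ if $|i-j|>1$.

Write $A=\sum_j\lambda_jF_j$ and $A_2=\sum_j\mu_jF_j$. Define
$N=\sum_j\nu_jF_j\in\mathbf M$ by $\nu_0=0$ and
$\nu_j=\nu_{j-1}+\lambda_j\mu_{j-1}-\mu_j\lambda_{j-1}$. Then
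$\nu_i-\nu_j=\lambda_i\mu_j-\mu_i\lambda_j$ whenever $|i-j|\leq1$. It follows
that
\[
ADA_2-A_2DA=ND-DN,
\]
because the two sides agree after multiplication by any $F_i$ on the left and
any $F_j$ on the right. Let $-\gamma$ be the coefficient of $A_2$ when $N$ is
written in the basis $A_0,\ldots,A_d$. For $\partial(x,y)=2$, the $xy$ entry
of the identity is
\begin{equation}\label{bal}
\sum_{z\in A(x,y)}e_z-\sum_{w\in A(y,x)}e_w=\gamma(e_x-e_y).
\end{equation}

Given $1\leq i\leq d-1$, choose $x\in\Gamma_{i-1}(u)$ and
$y\in\Gamma_{i+1}(u)$ with $\partial(x,y)=2$. Their common neighbors lie in
$\Gamma_i(u)$. For $z\in A(x,y)$ and $w\in A(y,x)$, each of the lines $xz$
and $yw$ contains such a common neighbor, by (N3). So (N1) gives
$z\in\Gamma_i(u)$ and $w\in\Gamma_{i+1}(u)$, and (\ref{bal}) becomes
\[
a_2\delta_{i+1}=\gamma(\delta_i+\delta_{i+1}).
\]
Here $a_2=a_1c_2>0$, and the $\delta_i$ are positive by
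Lemma~\ref{mean}(i). Thus $\gamma\neq0$, and the positive number
$\delta_i/\delta_{i+1}=a_2/\gamma-1$ does not depend on $i$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
The bound (\ref{bound}) was proved in Lemma~\ref{ineq}.

\medskip
\noindent(i)$\Longrightarrow$(iii). By Lemma~\ref{ineq} we have
(\ref{tight}), so $c_i=[i]$ and $c_i+a_i=s[i]$ for all $i$. Taking $i=d$
gives $k=s[d]$, whence $b_i=s([d]-[i])$. These are the classical parameters
$(d,q,0,s)$, and Theorem~\ref{class} applies.

\medskip
\noindent(iii)$\Longrightarrow$(ii). This is Theorem~\ref{examples}.

\medskip
\noindent(ii)$\Longrightarrow$(i). Take $\rho$ from Lemma~\ref{geom}. By
Lemma~\ref{mean}(iii), $\theta_1=r_1(\rho)=r_2(\rho)$. Since $a_2=a_1c_2$,
this says
\[
\rho\theta_1=k-(\rho+s)=k-(\rho+s)(c_2-\rho).
\]
As $\rho+s>0$, we get $\rho=c_2-1=q$. Hence $\theta_1=(k-q-s)/q$, which is
equality in (\ref{bound}).\hfill$\Box$

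\begin{remark}
Theorem~\ref{class} serves only to name the graphs once their intersection
numbers are known. Any proof of Theorem~\ref{main} must quote or reprove it.
Indeed, classical parameters with $\alpha=0$ imply (\ref{tight}), so by
Lemma~\ref{ineq} it is a special case of (i)$\Rightarrow$(iii).
\end{remark}

\end{document}
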